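\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Graphs with few $k$-cliques and $k$-anticliques\\ need not be $(2k+1)$-universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3em}

\begin{abstract}
Linial and Morgenstern asked for which $k$ and $l$ a large graph with few $k$-cliques and $k$-anticliques must contain every $l$-vertex graph as an induced subgraph. With the random graph as the benchmark for ``few'', we show that the largest such $l$ is $\Theta(k)$. This answers a question of Fox. For large $k$ we construct $K_{2k+1}$-free graphs in which both densities are at most $3/4$ of their values in $G(n,1/2)$. In particular, the Ramsey multiplicity constant of $K_k$ is at most $\frac34\cdot 2^{1-\binom k2}$. We also treat cliques and anticliques of different orders.
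\end{abstract}

\section{Introduction}

For graphs $H$ and $G$, let $p(H,G)$ be the proportion of the $|V(H)|$-element subsets of $V(G)$ that induce a copy of $H$. The letter $\G$ stands for a sequence of graphs $G_n$ whose orders tend to infinity. We write $\overline p(H,\G)$ and $\underline p(H,\G)$ for the upper and lower limits of $p(H,G_n)$, and $p(H,\G)$ when they agree. Logarithms are to base $2$.

\begin{defn}
The sequence $\G$ is $l$-{\em universal} if $\underline p(H,\G)>0$ for all graphs $H$ on $l$ vertices.
\end{defn}

The Erd\H{o}s--Hajnal problem~\cite{EH} concerns the universality of graphs with no {\em large} clique or anticlique. Linial and Morgenstern~\cite{LM} proposed a local counterpart, in which the graph has {\em few small} cliques and anticliques. They solved it for $k=l=3$, and posed the general case in the following form.

\begin{prob}[\cite{LM}]\label{prob:main}
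For which $k,r,l$ is there an $\epsilon>0$ such that every $\G$ with
\begin{equation}\label{eq:few}
\overline p(K_k,\G)<2^{-\binom k2}+\epsilon
\qquad\text{and}\qquad
\overline p(\overline K_r,\G)<2^{-\binom r2}+\epsilon
\end{equation}
is $l$-universal?
\end{prob}

Let $\ell(k,r)$ be the supremum of these $l$, and let $\ell(k)=\ell(k,k)$. Hefetz and Tyomkyn~\cite{HT} proved that $\ell(3)\ge4$, and an example of Tyomkyn (see~\cite{LM}) shows that equality holds. Using a theorem of Pr\"omel and R\"odl~\cite{PR}, Fox proved that $\ell(k)=\Omega(k)$, and he asked whether $\ell(k)=O(k)$; both appear in~\cite{LM}. The tournament version of the problem has no such upper bound. By a theorem of Coregliano and Razborov~\cite{CR}, for every $k\ge4$ tournaments with the random density of transitive $k$-vertex subtournaments are quasirandom, and hence $l$-universal for all $l$.

Our main result is the following.

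\begin{theorem}\label{thm:main}
For every sufficiently large $k$ there is a sequence $\G$ of $K_{2k+1}$-free graphs with
\[
p(K_k,\G),\ p(\overline K_k,\G)\ <\ \tfrac34\cdot 2^{-\binom k2}.
\]
\end{theorem}

Together with Fox's lower bound and a separate argument for small $k$, it gives the order of magnitude of $\ell(k)$.

\begin{cor}\label{cor:order}
There are constants $c,C>0$ such that $ck\le\ell(k)\le Ck$ for all $k\ge3$. For large $k$ we have $\ell(k)\le 2k$.
\end{cor}

Theorem~\ref{thm:main} also bears on the Ramsey multiplicity constant $c_k$, the least possible limit of $p(K_k,G_n)+p(\overline K_k,G_n)$. Erd\H{o}s~\cite{Er} conjectured that $c_k=2^{1-\binom k2}$, and Thomason~\cite{Th1} disproved this for all $k\ge4$. The best earlier bound for large $k$ that we are aware of is $c_k\le0.835\cdot2^{1-\binom k2}$; see~\cite{JST,Th2}, and~\cite{EF} for recent work on $k=4,5$.

\begin{cor}\label{cor:mult}
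For all sufficiently large $k$ we have $c_k<\frac34\cdot2^{1-\binom k2}$.
\end{cor}

For unequal orders we may assume that $r\ge k$, by passing to complements.

\begin{theorem}\label{thm:off}
There are constants $c,C>0$ such that the following holds for all large $k$ and all $r\ge k$. If $h=\log(2r/k)$, then
\[
\left\lfloor\frac{ck}{h^2}\right\rfloor\ \le\ \ell(k,r)\ \le\ \frac{Ck}{h}+C .
\]
In particular, $\ell(k,r)=\Theta(k)$ if and only if $r=O(k)$.
\end{theorem}

The graphs of Theorem~\ref{thm:main} are random subgraphs of blow-ups of a graph defined by a quadratic form over $\F$. Such graphs, and their analysis by character sums, come from Thomason's work~\cite{Th1,Th2}. In the dimension that we use, they have about half the random number of $k$-anticliques, but asymptotically the full random number of $k$-cliques. Deleting a $\Theta(k^{-2})$ fraction of the edges moves part of the saving from the anticliques to the cliques, and it cannot increase the clique number. To control this step we estimate the densities of all $k$-vertex graphs at once.

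Fox pointed out that a positive answer to his question would follow from a $K_k$-free graph with fewer $k$-anticliques than the random graph. Our proof bypasses that problem and does not settle it. We also do not determine the constant in Corollary~\ref{cor:order}.

Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:off} in Section~\ref{sec:off}. Section~\ref{sec:final} contains partial results on smaller clique numbers and some open questions.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\Omega$ be a probability space and let $W$ be a bounded symmetric measurable function on $\Omega^2$. For a graph $F$ put $t(F,W)=\E\prod_{ij\in E(F)}W(x_i,x_j)$, where the $x_i$ are independent points of $\Omega$. If $W$ takes values in $[0,1]$, we may sample $n$ points and join each pair independently with probability $W(x_i,x_j)$. Almost surely the resulting sequence $\G$ satisfies
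\[
p(K_s,\G)=t(K_s,W)\qquad\text{and}\qquad p(\overline K_s,\G)=t(K_s,1-W)
\]
for all $s$, and it is $K_s$-free whenever $t(K_s,W)=0$; see~\cite{Lo}. It therefore suffices to construct a suitable $W$.

Let $V=\F^{2m}$ and
\[
Q(x)=x_1^2+x_1x_2+x_2^2+x_3x_4+\dots+x_{2m-1}x_{2m}.
\]
The bilinear form $B(x,y)=Q(x+y)+Q(x)+Q(y)$ is nondegenerate, and for independent uniform $x,y\in V$ we have
\begin{equation}\label{eq:bias}
\E(-1)^{Q(x)}=-2^{-m},\qquad \E(-1)^{B(x,y)}=2^{-2m}.
\end{equation}
Let $\Gamma_m$ be the graph on $V$ in which $x$ and $y$ are adjacent when $Q(x+y)=1$. It has no loops.

\begin{lem}\label{lem:clique}
The graph $\Gamma_m$ is $K_{2m+3}$-free.
\end{lem}

\begin{proof}
Let $v_0,\dots,v_s$ be a clique and put $y_i=v_i+v_0$. Then $Q(y_i)=1$ for $1\le i\le s$, and $B(y_i,y_j)=1$ for $1\le i<j\le s$. The Gram matrix of $y_1,\dots,y_s$ is thus $J-I$, where $J$ is the all-ones matrix. Its rank is at least $s-1$ and at most $2m$, so $s\le2m+1$.
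\end{proof}

Put $n=k-1$. Independent uniform points $v_1,\dots,v_k\in V$ define a random graph on $[k]$, in which $ij$ is an edge when $Q(v_i+v_j)=1$. For a labelled graph $F$ on $[k]$, write the probability that this graph equals $F$ as
\[
z_m(F)\cdot2^{-\binom k2}.
\]

Let $L\subset\F^k$ be the $n$-dimensional space of vectors of even weight. We associate with $F$ the quadratic form $q_F(u)=\sum_{ij\in E(F)}u_iu_j$ on $L$, and denote its bilinear form by $b_F$. For independent uniform $u,u'\in L$ set
\[
\beta(F)=\E(-1)^{q_F(u)},\qquad \delta(F)=\E(-1)^{b_F(u,u')}=2^{-\rk b_F}.
\]

We also need some constants. A symmetric matrix over $\F$ is {\em alternating} if its diagonal is zero; its rank is then even. Let $a'_d$ and $a''_d$ be the numbers of non-alternating and of alternating nonsingular symmetric $d\times d$ matrices, each divided by $|GL_d(\F)|$. We take $a_0'=0$ and $a_0''=1$, and put $a_d=a_d'+a_d''$. For $d=1,2,3,4$ there are $1,4,28,448$ nonsingular symmetric matrices~\cite{Mac}, while $|GL_d(\F)|=1,6,168,20160$. In general $|GL_d(\F)|\ge2^{d^2-2}$. Hence
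\begin{equation}\label{eq:a}
a_0=a_1=1,\quad a_2=\tfrac23,\quad a_3=\tfrac16,\quad a_4=\tfrac1{45},\quad a_d\le4\cdot2^{-\binom d2}.
\end{equation}

\begin{lem}\label{lem:formula}
Let $m\ge n$ and $\xi=2^{n-m}$. For every graph $F$ on $[k]$,
\[
z_m(F)=\sum_{d\ge0}(-\xi)^d\Big(a_d'\,\beta(F)^d+a_d''\,\delta(F)^{d/2}\Big)+O(2^{-n}),
\]
where the implied constant is absolute.
\end{lem}

\begin{proof}
Define $\phi:L\to V$ by $\phi(u)=\sum u_iv_i$. This is a uniformly random linear map. For $u$ of even weight,
\[
Q(\phi(u))=\sum_{i<j}u_iu_j\,Q(v_i+v_j).
\]
So the random graph equals $F$ if and only if $Q\circ\phi=q_F$.

Identify $L$ with $\F^n$, with basis $e_1,\dots,e_n$. For a symmetric $n\times n$ matrix $M$, and a quadratic form $q$ with bilinear form $b$, let
\[
\langle M,q\rangle=\sum_iM_{ii}\,q(e_i)+\sum_{i<j}M_{ij}\,b(e_i,e_j).
\]
This is a perfect pairing between two spaces of dimension $\binom k2$. It satisfies
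\begin{equation}\label{eq:pairing}
\langle uu^T,q\rangle=q(u),\qquad\langle uw^T+wu^T,q\rangle=b(u,w).
\end{equation}
By Fourier inversion,
\begin{equation}\label{eq:fourier}
z_m(F)=\sum_M(-1)^{\langle M,q_F\rangle}\ \E(-1)^{\langle M,Q\circ\phi\rangle}.
\end{equation}

We use the normal form of symmetric matrices over $\F$~\cite{Al}. The non-alternating matrices of rank $d\ge1$ are exactly the sums
\[
u_1u_1^T+\dots+u_du_d^T,
\]
and the alternating ones are exactly the sums
\[
(u_1u_2^T+u_2u_1^T)+\dots+(u_{d-1}u_d^T+u_du_{d-1}^T),
\]
where $u_1,\dots,u_d$ are linearly independent. For such vectors, $\phi(u_1),\dots,\phi(u_d)$ are independent and uniform in $V$. By~\eqref{eq:bias} and~\eqref{eq:pairing}, the expectation in~\eqref{eq:fourier} equals $(-2^{-m})^{d}$ for both types.

It remains to sum the signs $(-1)^{\langle M,q_F\rangle}$. There are $a_d'\prod_{i<d}(2^n-2^i)$ non-alternating matrices of rank $d$, as one sees by choosing the column space first. The product is the number of linearly independent $d$-tuples. The group $GL_n(\F)$ is transitive on these tuples, so all the matrices in question have the same number of representations. Their sum of signs is therefore
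\[
a_d'\sum_{u_1,\dots,u_d\text{ independent}}(-1)^{q_F(u_1)+\dots+q_F(u_d)}.
\]
At most a $2^{d-n}$ fraction of all $d$-tuples are dependent. So this sum differs from $a_d'2^{nd}\beta(F)^d$ by at most $a_d'2^{nd}2^{d-n}$. The estimate also holds for $d>n$, when the sum is empty. In the same way, the sum over alternating matrices differs from $a_d''2^{nd}\delta(F)^{d/2}$ by at most $a_d''2^{nd}2^{d-n}$.

Substituting in~\eqref{eq:fourier} gives the stated series. The total error is at most $2^{-n}\sum_d2^da_d$, which is $O(2^{-n})$ by~\eqref{eq:a}.
\end{proof}

Define
\[
f(\xi)=\sum_{d\ge0}a_d(-\xi)^d=1-\xi+\tfrac23\xi^2-\tfrac16\xi^3+\tfrac1{45}\xi^4-\cdots.
\]

\begin{lem}\label{lem:cases}
Let $m\ge n$. The following estimates hold with absolute constants.
\begin{enumerate}
\item $z_m(F)=O(1)$ for every $F$.
\item $z_m(K_k)=1+O(2^{-n/2})$.
\item If the edges of $F$ form a matching of size $j<k/2$, then $z_n(F)=f(2^{-j})+O(2^{-n})$.
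\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:formula}. The first claim holds since $|\beta(F)|,\delta(F)\le1$ and $\sum a_d<\infty$.

For $F=K_k$ and $u,u'\in L$ we have $b_F(u,u')=\sum_{i\ne j}u_iu_j'=\sum_iu_iu_i'$. The radical of this form lies in the span of the all-ones vector, so $\delta(F)\le2^{1-n}$. Also
\[
\beta(F)^2=\E_{w}\Big[(-1)^{q_F(w)}\,\E_u(-1)^{b_F(u,w)}\Big]\le\delta(F).
\]
The terms with $d\ge1$ thus contribute $O(2^{-n/2})$.

In the third case $F$ has an isolated vertex. The coordinates of a uniform $u\in L$ at the $2j$ matched vertices are therefore independent uniform bits. This gives $\beta(F)=2^{-j}$ and $\delta(F)=4^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=n=k-1$, $\lambda=0.29$ and $\rho=\lambda/\binom k2$. Define $W_k$ on $V^2$ by
\[
W_k(x,y)=\begin{cases}1-\rho&\text{if }Q(x+y)=1,\\0&\text{otherwise.}\end{cases}
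\]
By Lemma~\ref{lem:clique} we have $t(K_{2k+1},W_k)=0$. By Lemma~\ref{lem:cases}, as $k\to\infty$,
\[
2^{\binom k2}\,t(K_k,W_k)=(1-\rho)^{\binom k2}z_n(K_k)\ \longrightarrow\ e^{-\lambda}<0.749 .
\]

The function $1-W_k$ equals $\rho$ on the edges of $\Gamma_m$ and $1$ on all other pairs. Therefore
\[
2^{\binom k2}\,t(K_k,1-W_k)=\sum_F\rho^{|E(F)|}z_n(F),
\]
where $F$ ranges over the graphs on $[k]$. Fix $j$. The number of graphs with $j$ edges, multiplied by $\rho^j$, is at most $\lambda^j/j!$ and tends to this value. The proportion of matchings among these graphs tends to $1$. Lemma~\ref{lem:cases} and dominated convergence now give
\begin{equation}\label{eq:limit}
2^{\binom k2}\,t(K_k,1-W_k)\ \longrightarrow\ \sum_{j\ge0}\frac{\lambda^j}{j!}\,f(2^{-j}).
\end{equation}

By~\eqref{eq:a} we have $\sum_{d\ge6}a_d<0.00013$, and the term of $f$ with $d=5$ is not positive on $[0,1]$. On this interval, then,
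\[
f(\xi)<1-\xi+\tfrac23\xi^2-\tfrac16\xi^3+\tfrac1{45}\xi^4+0.00013 .
\]
It follows that $f(1)<0.5224$, $f(\frac12)<0.6474$ and $f(\frac14)<0.7893$, and that $f<1.001$ throughout $[0,1]$. Since $\lambda^2/2=0.04205$ and $\sum_{j\ge3}\lambda^j/j!<0.0044$, the limit in~\eqref{eq:limit} is less than
\[
0.5224+0.29\cdot0.6474+0.04205\cdot0.7893+0.0044\cdot1.001<0.748 .
\]
Both limits are below $\frac34$, which proves the theorem.
\end{proof}

Corollary~\ref{cor:mult} is immediate, and so is the bound $\ell(k)\le2k$ for large $k$. The lower bound in Corollary~\ref{cor:order} is Fox's; it is also the case $r=k$ of Theorem~\ref{thm:off}. Since $\ell(3)=4$, the next lemma completes the proof of that corollary. The device of placing a tensor product on a small set is in the spirit of~\cite{JST,Th2}.

\begin{lem}\label{lem:small}
For every $k\ge4$ the number $\ell(k)$ is finite.
\end{lem}

\begin{proof}
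On $\F^4$ let $U_0(x,y)=(-1)^{R(x+y)}$, where $R(x)=x_1x_2+x_3x_4$. Summing $R(v_i+v_j)$ over the edges of $K_4$ gives $R(v_1+v_2+v_3+v_4)$. Summing it over the edges of $C_4$ gives the bilinear form of $R$ at $(v_1+v_3,v_2+v_4)$. Hence $t(K_4,U_0)=\frac14$ and $t(C_4,U_0)=\frac1{16}$.

On $\mathbb Z_5$ let $U_1(a,b)$ be the Legendre symbol of $a-b$. Its rows sum to zero, and multiplication by $2$ changes its sign. So $t(F,U_1)=0$ if $F$ has a vertex of degree one or an odd number of edges. Its nonzero normalized eigenvalues are $\pm5^{-1/2}$, each twice, so $t(C_4,U_1)=\frac4{25}$. Any four vertices of the pentagon span three edges, so $t(K_4,U_1)=-\frac{120}{625}$.

Let $U$ be the tensor product of $U_0$ and $U_1$ on pairs from a set of measure $\sigma$, and let $U=0$ on all other pairs. If $F$ has $v$ non-isolated vertices, then $t(F,U)=\sigma^vt(F,U_0)t(F,U_1)$. Among the graphs with $1\le v\le4$, only $C_4$ and $K_4$ give a nonzero value. Expanding the product over the edges of $K_k$, we get for both signs
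\[
2^{\binom k2}\,t\Big(K_k,\frac{1\pm U}2\Big)=1+\binom k4\Big(3\cdot\frac1{16}\cdot\frac4{25}-\frac14\cdot\frac{120}{625}\Big)\sigma^4+O_k(\sigma^5).
\]
The bracket equals $-0.018$, so this is less than $1$ for small $\sigma>0$.

Sample a graph on $N$ vertices from $(1+U)/2$, and replace its vertices by independent sets of equal and growing size. The limiting densities of $K_k$ and $\overline K_k$ differ from those of the sample by at most $\binom k2/N$. For large $N$ we can thus keep both below $2^{-\binom k2}$. Two vertices in the same class have the same neighbourhood, so these graphs have no induced path on $N+4$ vertices.
\end{proof}

\section{On cliques and anticliques of different orders}\label{sec:off}

In this section $k$ is large, $r\ge k$ and $h=\log(2r/k)\ge1$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:off}]
Suppose first that $h\le20$, that is, $r\le2^{19}k$. We use the function $W_r$ from the proof of Theorem~\ref{thm:main}. It has $t(K_{2r+1},W_r)=0$ and $t(K_r,1-W_r)<2^{-\binom r2}$. By Lemma~\ref{lem:cases} with $m=r-1$,
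\[
2^{\binom k2}\,t(K_k,W_r)\le\exp\Big(-\lambda\tbinom k2\big/\tbinom r2\Big)\big(1+O(2^{-k/2})\big).
\]
The first factor is bounded away from $1$, so the product is less than $1$ for large $k$. Hence $\ell(k,r)\le2r=O(k/h)$.

Now let $h>20$. Put
\[
N=4^k,\qquad \pi=6k/r,\qquad s=\max\{3,\lceil8k/h\rceil+1\}.
\]
Then $s\le k/2$ and $\log(1/\pi)\ge h/2$, so $N\pi^{(s-1)/2}\le1$. In the random graph $G(N,\pi)$, the expected number of copies of $K_s$ is at most $1/s!\le\frac16$. The expected number of $r$-anticliques is at most $(Ne^{-\pi(r-1)/2})^r<\frac12$. Fix an outcome $F$ with neither, and let $\G$ be obtained by replacing the vertices of $F$ by cliques of equal and growing size.

These graphs have no $r$-anticlique. Each of their cliques meets fewer than $s$ classes. So in an ordered $k$-clique, at least $k-s+1$ vertices lie in the class of an earlier vertex, and
\[
p(K_k,\G)\le\binom k{s-1}\Big(\frac kN\Big)^{k-s+1}\le\Big(\frac{4k}N\Big)^{k/2}<2^{-\binom k2}.
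\]

Let $H$ be $K_s$ with a pendant edge attached at every vertex. The vertices of this $K_s$ have distinct closed neighbourhoods in $H$. In an induced copy of $H$ they would therefore lie in distinct classes, and would yield a $K_s$ in $F$. Thus $\G$ omits $H$, and $\ell(k,r)<2s\le16k/h+6$.
\end{proof}

The lower bound follows Fox's sampling argument from~\cite{LM}, with the dependence on $r$ made explicit. We use a theorem of Fox and Sudakov.

\begin{theorem}[{\cite[Theorem 1.1]{FS}}]\label{thm:fs}
There is a constant $A$ with the following property. Let $0<\eta<\frac12$, and let $H$ be a graph on $l\ge2$ vertices. Every $N$-vertex graph with no induced copy of $H$ has an induced subgraph on at least $2^{-Al\log^2(1/\eta)}N$ vertices whose edge density is at most $\eta$ or at least $1-\eta$.
\end{theorem}

The next lemma is a form of a theorem of Erd\H{o}s and Szemer\'edi~\cite{ES}. We include the short proof in order to cover our range of parameters.

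\begin{lem}\label{lem:es}
Let $h\le\sqrt k$ and $\eta=2^{-20h}$. Every graph on $N\ge2^{k/8}$ vertices with edge density at most $\eta$ has a clique or an anticlique of order $r$.
\end{lem}

\begin{proof}
Suppose not. The set $S$ of vertices of degree at most $2\eta N$ has at least $N/2$ elements. Let $I$ be a largest independent subset of $S$, so that $|I|<r\le N/8$. Put $t=\lceil16\eta r\rceil$. At most $N/8$ vertices have more than $t$ neighbours in $I$, so at least $N/4$ vertices of $S\setminus I$ have at most $t$.

The set $I$ has at most $\binom{r+t}t$ subsets of size at most $t$. Hence some set $X\subset S\setminus I$ of at least $N/\big(4\binom{r+t}t\big)$ vertices has one and the same neighbourhood in $I$, of size at most $t$. By the maximality of $I$, the set $X$ contains no anticlique of order $t+1$. It contains no $r$-clique either, so $|X|\le\binom{r+t}t$ by the Erd\H{o}s--Szekeres bound. We conclude that $N\le4\binom{r+t}t^2$.

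If $t=1$, then $\log\binom{r+t}t\le\sqrt k+\log k$. Otherwise $t\le32\eta r$, and
\[
\log\binom{r+t}t\le t\log\frac{2er}t\le32\eta r\log\frac1\eta=320\,h\,2^{-19h}k<\frac k{1000}.
\]
Both cases contradict $N\ge2^{k/8}$ when $k$ is large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:off}]
Take $c=\min\{1,1/(3200A)\}$ and $l=\lfloor ck/h^2\rfloor$. We may assume that $l\ge2$, and then $h\le\sqrt k$. Let $\G$ satisfy~\eqref{eq:few}, with $\epsilon$ sufficiently small in terms of $k$ and $r$.

Choose a random set of $N=\lceil2^{k/4}\rceil$ vertices in a large member of $\G$. The expected number of $k$-cliques and $r$-anticliques in it is less than $\frac12$. So with probability at least $\frac12$ it induces a graph with neither.

We claim that such a graph contains an induced copy of every $l$-vertex graph $H$. Otherwise Theorem~\ref{thm:fs}, with $\eta=2^{-20h}$, gives an induced subgraph on at least $2^{k/8}$ vertices of density at most $\eta$ or at least $1-\eta$. Lemma~\ref{lem:es}, applied to this subgraph or to its complement, gives a clique or an anticlique of order $r\ge k$. This contradiction proves the claim, and so $\underline p(H,\G)\ge\frac12\binom Nl^{-1}>0$.
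\end{proof}

\section{Further directions and discussion}\label{sec:final}

The following questions remain.

\begin{enumerate}
\item Does $\ell(k)/k$ converge? If so, is the limit smaller than $2$?
\item\label{q:free} Is there a $K_k$-free sequence with $\overline p(\overline K_k,\G)<2^{-\binom k2}$? Upper bounds on this density were obtained, in connection with multicolour Ramsey numbers, in~\cite{CF,Sa,CP,Br}. A positive answer would give $c_k<\frac12\cdot2^{1-\binom k2}$.
\item Does $2^{\binom k2}c_k$ tend to zero?
\item Which power of $h$ is correct in Theorem~\ref{thm:off}?
\item Our results use the random graph as the benchmark. Can the minimum $c_k$ itself be approached by graphs that are not $Ck$-universal?
\end{enumerate}

We close with what we can say about question~\ref{q:free}. The construction below is due to Brada\v{c}~\cite[Section 3]{Br}; we only record its two densities in the range that concerns us.

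\begin{prop}\label{prop:br}
For all $s\ge k\ge2$ there is a $K_{s+1}$-free sequence $\G$ with
\[
p(K_k,\G)\le2^{-\binom k2}\qquad\text{and}\qquad p(\overline K_k,\G)\le\exp\big(k2^{k-s}\big)\,2^{-\binom k2}.
\]
\end{prop}

\begin{proof}
A point is a triple $(\tau,x,y)$. Here $\tau\in[0,1]$ is uniform, $x\in\F^s\setminus\{0\}$ is uniform, and $y\in\F^s$ is uniform subject to $x\cdot y=1$. For $\tau<\tau'$, join $(\tau,x,y)$ to $(\tau',x',y')$ when $x\cdot y'=0$. We list sampled points in increasing order of $\tau$.

In a clique, $y_j$ is orthogonal to $x_1,\dots,x_{j-1}$ but not to $x_j$. So the $x_j$ are linearly independent, and there is no $K_{s+1}$. Given independent $x_1,\dots,x_k$, the $k$ points form a clique with probability exactly $2^{-\binom k2}$.

In an anticlique, $x_i\cdot y_j=1$ for all $i\le j$. Given the $x_i$, this has probability at most $\prod_j2^{1-d_j}$, where $d_j$ is the dimension of the span of $x_1,\dots,x_j$. The product equals $2^{-\binom k2}$ times a factor $2^{k-i+1}$ for each $i$ such that $x_i$ lies in the span of its predecessors. Given the predecessors, that event has probability at most $2^{i-1-s}$. The expectation of the product is therefore at most $(1+2^{k-s})^k2^{-\binom k2}$.
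\end{proof}

Taking $s=k+\lceil2\log k\rceil$ shows that a relative slack of $O(1/k)$ in~\eqref{eq:few} already brings the bound $2k$ down to $k+O(\log k)$. Without any slack we have the following one-sided statement.

\begin{prop}
For every $k\ge3$ there is a sequence $\G$ of graphs with clique number at most $\frac32k+3$ and $p(\overline K_k,\G)<2^{-\binom k2}$.
\end{prop}

\begin{proof}
Let $\sigma=2^{-(k+1)/2}$ and $s=\lceil(3k+3)/2\rceil$, so that $2^{k-s}\le\sigma/2$. To the graphs of Proposition~\ref{prop:br}, add an independent set that makes up a $\sigma$ fraction of all vertices and is completely joined to the rest. The clique number is at most $s+1\le\frac32k+3$. Every anticlique lies in one of the two parts. Hence
\[
2^{\binom k2}p(\overline K_k,\G)\le(1-\sigma)^ke^{k\sigma/2}+2^{-k}\le1-\frac{k\sigma}4+2^{-k}<1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~A. Albert, \emph{Symmetric and alternate matrices in an arbitrary field, I}, Trans. Amer. Math. Soc. \textbf{43} (1938), 386--436.

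\bibitem{Br} D.~Brada\v{c}, \emph{Off-diagonal Ramsey numbers}, arXiv:2605.28793.

\bibitem{CP} M.~Campos and C.~Pohoata, \emph{An update on multicolor Ramsey lower bounds}, arXiv:2601.15183.

\bibitem{CF} D.~Conlon and A.~Ferber, \emph{Lower bounds for multicolor Ramsey numbers}, Adv. Math. \textbf{378} (2021), 107528.

\bibitem{CR} L.~N. Coregliano and A.~A. Razborov, \emph{On the density of transitive tournaments}, J. Graph Theory \textbf{85} (2017), 12--21.

\bibitem{Er} P.~Erd\H{o}s, \emph{On the number of complete subgraphs contained in certain graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962), 459--464.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, \emph{Ramsey-type theorems}, Discrete Appl. Math. \textbf{25} (1989), 37--52.

\bibitem{ES} P.~Erd\H{o}s and E.~Szemer\'edi, \emph{On a Ramsey type theorem}, Period. Math. Hungar. \textbf{2} (1972), 295--299.

\bibitem{EF} C.~Even-Zohar and N.~Feinstein, \emph{Improved constructions for Ramsey multiplicities}, arXiv:2612.16697.

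\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Induced Ramsey-type theorems}, Adv. Math. \textbf{219} (2008), 1771--1800.

\bibitem{HT} D.~Hefetz and M.~Tyomkyn, \emph{Universality of graphs with few triangles and anti-triangles}, arXiv:1401.5735.

\bibitem{JST} C.~Jagger, P.~\v{S}\v{t}ov\'{\i}\v{c}ek and A.~Thomason, \emph{Multiplicities of subgraphs}, Combinatorica \textbf{16} (1996), 123--141.

\bibitem{LM} N.~Linial and A.~Morgenstern, \emph{Graphs with few $3$-cliques and $3$-anticliques are $3$-universal}, arXiv:1306.2020.

\bibitem{Lo} L.~Lov\'asz, \emph{Large networks and graph limits}, Amer. Math. Soc., 2012.

\bibitem{Mac} J.~MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly \textbf{76} (1969), 152--164.

\bibitem{PR} H.~J. Pr\"omel and V.~R\"odl, \emph{Non-Ramsey graphs are $c\log n$-universal}, J. Combin. Theory Ser. A \textbf{88} (1999), 379--384.

\bibitem{Sa} W.~Sawin, \emph{An improved lower bound for multicolor Ramsey numbers and a problem of Erd\H{o}s}, J. Combin. Theory Ser. A \textbf{188} (2022), 105579.

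\bibitem{Th1} A.~Thomason, \emph{A disproof of a conjecture of Erd\H{o}s in Ramsey theory}, J. London Math. Soc. \textbf{39} (1989), 246--255.

\bibitem{Th2} A.~Thomason, \emph{Graph products and monochromatic multiplicities}, Combinatorica \textbf{17} (1997), 125--134.

\end{thebibliography}

\end{document}
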